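\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,float,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\adap}{\mathrm{adap}}
\newcommand{\nonadap}{\mathrm{nonadap}}
\newcommand{\obl}{\mathrm{obl}}
\newcommand{\supp}{\operatorname{supp}}

\title{\textbf{The Adaptivity Gap of Non-Monotone Submodular Probing Is $1+\sqrt2$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stochastic probing, a strategy inspects independent random elements under a prefix-closed constraint and then keeps the best subset of what it has found. The adaptivity gap measures how much is lost by fixing all probes in advance. For monotone submodular objectives the gap is known to be $2$. For non-monotone submodular objectives, the known bounds were $2$ and $40$. We prove that this gap is exactly $1+\sqrt2\approx2.414$.

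The upper bound combines a hybrid loss analysis, a capped sampling rule, and backward induction on the optimal decision tree. It holds for elements with any number of outcomes, and the non-adaptive strategy can also decide in advance which outcomes it will keep. The lower bound uses two-outcome elements and a downward-closed constraint. We also prove the upper bound $1+\sqrt2$ for non-monotone $k$-submodular objectives with $k\ge2$.

\medskip
\noindent\textbf{Keywords:} Stochastic probing; Adaptivity gap; Non-monotone submodular functions.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $U$ be a finite set and $f:2^U\to\mathbb R_{\ge0}$. Write $f(a\mid S):=f(S\cup\{a\})-f(S)$. We call $f$ \emph{submodular} if
\[
f(a\mid S)\ge f(a\mid S')\qquad\text{whenever }S\subseteq S'\text{ and }a\notin S'.
\]
It is \emph{monotone} if all these marginals are nonnegative. Coverage functions are monotone, while cut functions are not. In the non-monotone case it can pay to discard available items, so the worth of a set $S$ is
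\[
f^{\max}(S):=\max_{T\subseteq S}f(T).
\]

Stochastic probing models situations in which the available items are random and have to be discovered by a limited search. We use the model of Gupta, Nagarajan, and Singla~\cite{GNS17}, in the multi-value form of Bradac, Singla, and Zuzic~\cite{BSZ19}.

\begin{definition}[Stochastic probing]\label{def:probing}
Let $V$ be a finite set of elements. Each $e\in V$ has a finite set $U_e$ of \emph{types}. These sets are disjoint, and $U$ is their union. Element $e$ independently takes a type $X_e\in U_e$, with known probabilities $p_a:=\Pr[X_e=a]>0$. The constraint $\mathcal P$ is a family of sequences of distinct elements that is closed under taking prefixes.

A strategy probes elements one at a time and learns their types. Its sequence of probes must belong to $\mathcal P$. If it probes the set $P$, it receives $f^{\max}(X(P))$, where $X(P):=\{X_e:e\in P\}$. Let $\adap$ be the largest expected value of a strategy, and let $\nonadap$ be the largest expected value of a strategy whose sequence is fixed in advance. The \emph{adaptivity gap} of a class of objectives is the supremum of $\adap/\nonadap$ over all its instances.
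\end{definition}

In the \emph{binary} model of~\cite{GNS17}, each element is either active or inactive. The active type is identified with the element, and $f$ ignores the inactive type.

An optimal adaptive strategy may need a decision tree of exponential size, whereas a non-adaptive strategy is a list. A small gap therefore reduces the adaptive problem to a much simpler one. Gupta, Nagarajan, and Singla~\cite{GNS17} bounded the gap by $3$ for monotone submodular objectives and by $40$ for non-monotone ones. Bradac, Singla, and Zuzic~\cite{BSZ19} then showed that the monotone gap is exactly $2$. Their lower bound carries over to the non-monotone class, but their upper bound does not. To our knowledge, $2$ and $40$ have remained the best bounds for that class. This leaves the following question.

\emph{Does non-monotonicity make adaptivity more valuable, and if so, by how much?}

We answer both parts. The gap is strictly larger than in the monotone case, and it equals $1+\sqrt2$. Our analysis resembles the work of Chen, Chen, Gao, Jiang, Wang, and Yang~\cite{CCGJWY26} on offline $k$-submodular maximization. They split the loss of a hybrid solution into replacement, addition, and deletion terms. They control these terms by a local randomized rule, and use backward induction to let later gains pay for earlier losses. For $k$-submodular objectives with $k\ge2$, we carry their local rule and its loss bounds over to decision trees. Table~\ref{tab:results} lists the resulting bounds.

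\begin{table}[t]
\centering
\caption{Adaptivity gaps under prefix-closed constraints.}\label{tab:results}
\smallskip
\begin{tabular}{lccc}
\toprule
Objective & Previous lower & Previous upper & This work\\
\midrule
Monotone submodular & $2$~\cite{BSZ19} & $2$~\cite{BSZ19} & --\\
Non-monotone submodular & $2$~\cite{BSZ19} & $40$~\cite{GNS17} & $\mathbf{1+\sqrt2}$ \textbf{(exact)}\\
Non-monotone $k$-submodular, $k\ge2$ & $2$ (from~\cite{BSZ19}) & -- & $\mathbf{\le 1+\sqrt2}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}[Exact gap, informal]\label{thm:main}
The adaptivity gap for nonnegative submodular objectives is $1+\sqrt2$. More precisely:
\begin{enumerate}
\item every instance satisfies $\nonadap\ge(\sqrt2-1)\,\adap$, even if the non-adaptive strategy must say in advance which types it will keep;
\item for every $\varepsilon>0$, some binary instance with a downward-closed constraint satisfies $\nonadap\le(\sqrt2-1+\varepsilon)\,\adap$ and $\adap>0$.
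\end{enumerate}
\end{theorem}

\begin{theorem}[Several labels, informal]\label{thm:k-informal}
For every $k\ge2$, the adaptivity gap for nonnegative $k$-submodular objectives is at most $1+\sqrt2$.
\end{theorem}

The formal statements are Theorems~\ref{thm:upper}, \ref{thm:k}, and~\ref{thm:lower}.

\subsection{Technical overview}

As in~\cite{GNS17,BSZ19}, the non-adaptive strategy probes a random root-to-leaf path of the optimal decision tree. There are thus two independent samples of the types. The first selects the path and a set $T$ kept by the adaptive strategy. From the second we must choose a set $Z$. We compare $T$ with $Z$ through the hybrid $T\cup Z$.

Going from $T$ to the hybrid incurs an \emph{addition loss}, and going from the hybrid to $Z$ incurs a \emph{deletion loss}. For monotone $f$ the addition loss is never positive, and the deletion loss is at most the expected value of $Z$. This is the source of the factor $2$. For $k$-submodular $f$ with $k\ge2$, the Top-2 rule of~\cite{CCGJWY26} limits the addition loss by randomizing between two labels. An ordinary submodular function has no second label, so we need a different local rule.

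\medskip
\noindent\textbf{Local analysis.}
We build $Z$ in two passes. The first pass does not look at $T$. It takes a type of probability $p$ with probability $w=\min\{p,\theta\}$, provided its expected marginal is positive. The second pass uses the remaining probability $p-w$, but only for types in $T$. The second pass does not change the hybrid, so the addition loss is at most $\theta f(T)$.

A type in $T$ with marginal $g>0$ contributes at most $(1-p)g$ to the deletion loss and earns $(p-w)g$ in the second pass. This leaves a debt of $(1-2p+w)g$, which arises with probability at most $p$. The first pass earns at least $wg$. Hence the debt is covered if
\[
p(1-2p+w)\le w .
\]
The smallest cap that allows this for all $p$ is $\theta=3-2\sqrt2$, and $2/(1-\theta)=1+\sqrt2$.

\medskip
\noindent\textbf{Backward induction.}
The set $T$ is chosen with hindsight, so the debt at one node depends on everything observed later. The order of the two passes removes this difficulty. Each second-pass marginal is bounded by a first-pass score that is known before the probe. Backward induction then shows that, from every node, the future gains of the first pass cover the future debts.

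\medskip
\noindent\textbf{Lower bound.}
The local inequality is tight at $p=1-1/\sqrt2$, and asymptotically as $p\to0$. We build a coverage gadget for each case. In the first gadget, a non-adaptive strategy can gain by keeping elements that the adaptive strategy would have found inactive. We make exactly these elements reduce the value of later gadgets. For a suitable mixture of the two gadgets, the best trade-off is to keep a $\theta$ fraction of them, which gives the value $(1-\theta)/2=\sqrt2-1$.

\subsection{Other related works and organization}

\noindent\textbf{Adaptivity gaps.}
Dean, Goemans, and Vondr\'ak~\cite{DGV08} studied adaptivity gaps for stochastic knapsack. For monotone submodular objectives and a matroid constraint, the gap is $e/(e-1)$~\cite{AN16}. Probing with matroid constraints on both the probed and the kept set is treated in~\cite{GN13,ASW16}. General prefix-closed constraints were considered in~\cite{GNS16}, and polylogarithmic gaps for subadditive objectives appear in~\cite{LLZ25}.

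\medskip
\noindent\textbf{Non-monotone submodular maximization.}
Limiting the damage of added elements by including each with small probability is a standard device~\cite{FMV11,BFNS14}, as is running greedy on a random sample~\cite{FHK17}. Our first pass is of this kind. For the offline problem under a matroid constraint, a $0.401$-approximation~\cite{BF24} and an $8/17$ hardness bound~\cite{FK26} are known. Our bounds compare optimal values and involve no computational assumption.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:local} analyzes the sampling rule, and Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:k} treats $k$-submodular objectives. Section~\ref{sec:lower} gives the matching lower bound, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We write $[x]_+:=\max\{x,0\}$ and fix the constants
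\[
\theta:=3-2\sqrt2,\qquad p_*:=1-\frac1{\sqrt2}.
\]
They satisfy
\begin{equation}\label{eq:constants}
\frac{1-\theta}{2}=\sqrt2-1,\qquad 1+\theta=4p_*,\qquad \theta=2p_*^2 .
\end{equation}

\noindent\textbf{Decision trees.}
A randomized strategy is a mixture of deterministic ones, so some optimal adaptive strategy is a finite decision tree. An internal node $v$ probes an element $e$ and has a child $v_a$ for each $a\in U_e$. No element is probed twice on a path. Hence, given that $v$ is reached, the child $v_a$ is reached with probability $p_a$. For a leaf $\ell$, let $P_\ell$ be the sequence probed on the way to $\ell$, which we also view as a set. Let $T_\ell$ be a best subset of the types observed on that path. Then $\adap=\E[f(T_\ell)]$, where $\ell$ is the random leaf reached under $X$.

\medskip
\noindent\textbf{Oblivious strategies.}
An \emph{oblivious} strategy is a pair $(P,K)$ with $P\in\mathcal P$ and $K\subseteq U$. It probes $P$ and keeps exactly the observed types that lie in $K$. Its value is $\E[f(X(P)\cap K)]$. If $\obl$ denotes the largest such value, then
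\[
\obl\le\nonadap\le\adap .
\]

We use the following sampling lemma.

\begin{lemma}[Buchbinder, Feldman, Naor, and Schwartz~\cite{BFNS14}]\label{lem:sampling}
Let $g:2^U\to\mathbb R_{\ge0}$ be submodular. Let $W$ be a random subset of $U$ that contains each item with probability at most $q$, not necessarily independently. Then $\E[g(W)]\ge(1-q)g(\emptyset)$.
\end{lemma}

\section{Local Analysis of Sampling Rules}\label{sec:local}

A \emph{sampling rule} is a map $w:[0,1]\to[0,1]$ with $w(p)\le p$. It gives the probability with which the first pass may take a type of probability $p$. The following definition collects the two properties that the analysis needs.

\begin{definition}[$q$-certificate]\label{def:certificate}
A sampling rule $w$ has a \emph{$q$-certificate} if the following hold for all $p\in[0,1]$.
\begin{enumerate}
\item \emph{Addition bound:} $w(p)\le q$.
\item \emph{Deletion bound:} $p\,[1-2p+w(p)]_+\le w(p)$.
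\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:certificate}
The capped rule $w(p)=\min\{p,\theta\}$ has a $\theta$-certificate. No rule has a $q$-certificate with $q<\theta$.
\end{lemma}

\begin{proof}
The addition bound for the capped rule is immediate. If $p\le\theta$, the deletion bound reads $p(1-p)\le p$. If $p>\theta$, it follows from~\eqref{eq:constants}:
\[
\theta-p(1-2p+\theta)=2p^2-(1+\theta)p+\theta=2(p-p_*)^2\ge0 .
\]
For any rule, the deletion bound at $p_*$ gives
\[
w(p_*)\ge\frac{p_*(1-2p_*)}{1-p_*}=(\sqrt2-1)^2=\theta .\qedhere
\]
\end{proof}

For each type $a$, put
\[
w_a:=\min\{p_a,\theta\},\qquad \delta_a:=[1-2p_a+w_a]_+ .
\]
Lemma~\ref{lem:certificate} then says that
\begin{equation}\label{eq:local}
w_a\le\theta\qquad\text{and}\qquad p_a\delta_a\le w_a .
\end{equation}

\section{Upper Bound via Backward Induction}\label{sec:upper}

Fix an optimal decision tree. For each element $e$, let $X'_e$ be a fresh copy of $X_e$ and let $\xi_e$ be uniform on $[0,1]$. All these variables are independent of each other and of $X$. A type $a\in U_e$ is \emph{drawn} if $X'_e=a$. It is \emph{marked} if it is drawn and $\xi_e\le w_a/p_a$. Thus $a$ is drawn with probability $p_a$ and marked with probability $w_a$. We write $\E'$ and $\Pr'$ when only $(X',\xi)$ is random.

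Algorithm~\ref{alg:two-pass} assigns to each leaf $\ell$ a random set $Z\subseteq X'(P_\ell)$. It serves only to prove that a good oblivious strategy exists. The quantities $G_a(v)$ and $g_j$ in it are expectations, so they are fixed numbers that do not depend on $(X',\xi)$.

\begin{algorithm}[H]
\caption{Two-pass capped greedy}\label{alg:two-pass}
\begin{algorithmic}[1]
\State \textbf{Input:} a leaf $\ell$ with $T_\ell=\{b_1,\dots,b_m\}$; the variables $(X',\xi)$.
\State $W_{\mathrm{root}}\gets\emptyset$.
\For{each internal node $v$ on the path to $\ell$, from the root down} \Comment{first pass}
\State Let $e$ be the element probed at $v$, and let $v'$ be the next node on the path.
\State $G_a(v)\gets\E'[f(a\mid W_v)]$ for all $a\in U_e$.
\State $W_{v'}\gets W_v\cup\{a\in U_e: a\text{ is marked and }G_a(v)>0\}$.
\EndFor
\State $Z_0\gets W_\ell$.
\For{$j=1,\dots,m$} \Comment{second pass}
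\State Let $e_j$ be the element with $b_j\in U_{e_j}$, and put $Y_j\gets Z_{j-1}\setminus U_{e_j}$.
\State $g_j\gets\E'[f(b_j\mid Y_j)]$.
\If{$g_j>0$ and $b_j$ is drawn} $Z_j\gets Z_{j-1}\cup\{b_j\}$.
\Else\ $Z_j\gets Z_{j-1}$.
\EndIf
\EndFor
\State \Return $Z\gets Z_m$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
Every instance with a nonnegative submodular objective satisfies
\[
\obl\ge(\sqrt2-1)\,\adap .
\]
\end{theorem}

The proof uses two properties that can be read off the algorithm.
\begin{itemize}
\item[(P1)] The set $W_v$ and the scores $G_a(v)$ depend on the node $v$, but not on which leaf below $v$ is the input.
\item[(P2)] Fix $\ell$ and an element $e$. The intersection of $U_e$ with any $W_v$ or $Z_j$ is a subset of $\{X'_e\}$, and it is a function of $(X'_e,\xi_e)$ alone.
\end{itemize}

\subsection{The continuation bound}

Put $F(v):=\E'[f(W_v)]$. Suppose that $v$ probes $e$. At most one type of $e$ is marked, and $W_v$ is independent of $(X'_e,\xi_e)$. Hence every child $v'$ of $v$ satisfies
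\begin{equation}\label{eq:first-gain}
F(v')=F(v)+\sum_{a\in U_e}w_a[G_a(v)]_+ .
\end{equation}
For a leaf $\ell$ in the subtree of $v$, define the debt
\[
\Gamma(v,\ell):=\sum_{(u,a)}\delta_a[G_a(u)]_+ ,
\]
where the sum runs over the edges from $u$ to $u_a$ on the path from $v$ to $\ell$. We abbreviate $\Gamma(\ell):=\Gamma(\mathrm{root},\ell)$. Let $\E_v$ denote expectation over the random leaf $\ell$, given that $v$ is reached.

\begin{lemma}\label{lem:bellman}
Every node $v$ satisfies $\E_v[F(\ell)-\Gamma(v,\ell)]\ge F(v)$. In particular,
\[
\E[\Gamma(\ell)]\le\E[F(\ell)] .
\]
\end{lemma}

\begin{proof}
We argue by backward induction. At a leaf the two sides are equal. Let $v$ probe $e$, and assume the claim for its children. Using~\eqref{eq:first-gain} and then~\eqref{eq:local},
\begin{align*}
\E_v[F(\ell)-\Gamma(v,\ell)]
&=\sum_{a\in U_e}p_a\Bigl(\E_{v_a}[F(\ell)-\Gamma(v_a,\ell)]-\delta_a[G_a(v)]_+\Bigr)\\
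&\ge\sum_{a\in U_e}p_a\bigl(F(v_a)-\delta_a[G_a(v)]_+\bigr)\\
&=F(v)+\sum_{a\in U_e}(w_a-p_a\delta_a)[G_a(v)]_+\ \ge\ F(v).
\end{align*}
The last statement follows from $F(\mathrm{root})=f(\emptyset)\ge0$.
\end{proof}

\subsection{Hybrid losses at a fixed leaf}

\begin{lemma}\label{lem:leaf}
For every leaf $\ell$, the output $Z$ of Algorithm~\ref{alg:two-pass} satisfies
\[
(1-\theta)f(T_\ell)\le2\,\E'[f(Z)]-F(\ell)+\Gamma(\ell).
\]
\end{lemma}

\begin{proof}
Write $T=T_\ell$, and let $v_j$ be the node of the path that probes $e_j$. The elements $e_1,\dots,e_m$ are distinct. By (P2), the set $Y_j$ is independent of $(X'_{e_j},\xi_{e_j})$. Moreover $W_{v_j}\subseteq Y_j\subseteq Z$, so submodularity gives
\begin{equation}\label{eq:domination}
g_j\le G_{b_j}(v_j).
\end{equation}

\emph{Gain of the second pass.} Suppose that $g_j>0$. Then $G_{b_j}(v_j)>0$ by~\eqref{eq:domination}, so $b_j\in Z_{j-1}$ exactly when $b_j$ is marked. Step $j$ therefore changes the set exactly when $b_j$ is drawn but not marked. This event has probability $p_{b_j}-w_{b_j}$ and is independent of $Y_j$. On this event $Z_{j-1}$ contains no type of $e_j$, so $Z_{j-1}=Y_j$. The expected gain of step $j$ is thus $(p_{b_j}-w_{b_j})g_j$. A step with $g_j\le0$ changes nothing. Summing over $j$,
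\begin{equation}\label{eq:second-gain}
\E'[f(Z)]=F(\ell)+\sum_{j=1}^m(p_{b_j}-w_{b_j})[g_j]_+ .
\end{equation}

\emph{Deletion loss.} Add the types of $T\setminus Z$ to $Z$ one at a time. Since $Y_j\subseteq Z$, submodularity gives
\[
f(T\cup Z)-f(Z)\le\sum_{j=1}^m\mathbf 1[b_j\notin Z]\,f(b_j\mid Y_j).
\]
By (P2), the indicator is independent of $Y_j$. Hence the $j$th term has expectation $\Pr'[b_j\notin Z]\,g_j$. If $g_j>0$, then $b_j\in Z$ exactly when $b_j$ is drawn, and this expectation is $(1-p_{b_j})g_j$. Otherwise it is nonpositive. Therefore
\begin{equation}\label{eq:deletion}
\E'[f(T\cup Z)]\le\E'[f(Z)]+\sum_{j=1}^m(1-p_{b_j})[g_j]_+ .
\end{equation}

\emph{Addition loss.} The second pass adds only types of $T$, so $T\cup Z=T\cup W_\ell$. Each type belongs to $W_\ell$ with probability at most $\theta$. Lemma~\ref{lem:sampling}, applied to $S\mapsto f(T\cup S)$, gives
\begin{equation}\label{eq:addition}
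\E'[f(T\cup Z)]\ge(1-\theta)f(T).
\end{equation}

Combining~\eqref{eq:second-gain}, \eqref{eq:deletion}, and~\eqref{eq:addition}, we obtain
\[
(1-\theta)f(T)\le2\,\E'[f(Z)]-F(\ell)+\sum_{j=1}^m(1-2p_{b_j}+w_{b_j})[g_j]_+ .
\]
By~\eqref{eq:domination}, the $j$th summand is at most $\delta_{b_j}[G_{b_j}(v_j)]_+$. Since $b_j$ is the type observed at $v_j$, these are distinct terms of $\Gamma(\ell)$. All other terms of $\Gamma(\ell)$ are nonnegative, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}
Fix a leaf $\ell$ and the values of $\xi$. Let $K$ consist of the following types:
\begin{itemize}
\item each $a\in U_e$ such that $e$ is probed at a node $v$ of the path, $G_a(v)>0$, and $\xi_e\le w_a/p_a$;
\item each $b_j$ with $g_j>0$.
\end{itemize}
The set $K$ does not depend on $X'$, and $Z=X'(P_\ell)\cap K$. So the expectation of $f(Z)$ over $X'$ is the value of the oblivious strategy $(P_\ell,K)$. Averaging over $\xi$ gives $\E'[f(Z)]\le\obl$ for every leaf.

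Now average Lemma~\ref{lem:leaf} over the random leaf and apply Lemma~\ref{lem:bellman}:
\[
(1-\theta)\,\adap\le2\,\obl-\E[F(\ell)]+\E[\Gamma(\ell)]\le2\,\obl .
\]
The theorem follows from $(1-\theta)/2=\sqrt2-1$.
\end{proof}

The function $P\mapsto\E[f^{\max}(X(P))]$ need not be submodular. Because Theorem~\ref{thm:upper} concerns oblivious strategies, it still reduces probing to ordinary submodular maximization.

\begin{corollary}\label{cor:algorithm}
Consider a binary instance whose constraint is a downward-closed family of sets. The function $g(S):=\E[f(X(S))]$ is nonnegative and submodular. If a feasible set $S$ has $g(S)\ge\alpha\max\{g(S'):S'\text{ feasible}\}$, then probing $S$ and keeping all its active elements has value at least $\alpha(\sqrt2-1)\,\adap$.
\end{corollary}

\begin{proof}
For each set $I$ of active elements, $S\mapsto f(S\cap I)$ is nonnegative and submodular, and $g$ is an average of these functions. An oblivious strategy $(P,K)$ has value $g(P\cap K)$, and $P\cap K$ is feasible. So the maximum of $g$ over feasible sets is at least $\obl$. Apply Theorem~\ref{thm:upper}.
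\end{proof}

\section{$k$-Submodular Objectives}\label{sec:k}

Let $k\ge2$. A \emph{labeling} is a vector $\mathbf x\in\{0,1,\dots,k\}^U$, and $\supp(\mathbf x)$ is its set of nonzero coordinates. Write $\mathbf x\preceq\mathbf y$ if $\mathbf y$ agrees with $\mathbf x$ on $\supp(\mathbf x)$. For $a\notin\supp(\mathbf x)$, let $\Delta_{a,i}f(\mathbf x)$ be the change in $f$ when $a$ receives the label $i\ne0$. A function $f$ on labelings is $k$-submodular exactly when the following two conditions hold~\cite{WZ16}:
\begin{itemize}
\item $\Delta_{a,i}f(\mathbf x)\ge\Delta_{a,i}f(\mathbf y)$ whenever $\mathbf x\preceq\mathbf y$ and $a\notin\supp(\mathbf y)$;
\item $\Delta_{a,i}f(\mathbf x)+\Delta_{a,j}f(\mathbf x)\ge0$ for distinct labels $i,j\ne0$.
\end{itemize}
We define probing as before, with $f^{\max}(S):=\max\{f(\mathbf x):\supp(\mathbf x)\subseteq S\}$.

At a labeling $\mathbf s$, the \emph{proportional Top-2 rule} of~\cite{CCGJWY26} looks at the two largest marginals of a type $a\notin\supp(\mathbf s)$. It picks one of the two labels with probability proportional to the positive part of its marginal. If neither marginal is positive, it picks the best label. Let $\sigma_a(\mathbf s)\ge0$ be the expected gain of this step.

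\begin{lemma}[{\cite[Lemma 3.5]{CCGJWY26}}]\label{lem:top2}
Put $A=(\sqrt2-1)/2$ and $Q=(\sqrt2+1)/2$. Let $\mathbf s\preceq\mathbf x$ and $a\notin\supp(\mathbf x)$, and let $i$ be the random label chosen for $a$ at $\mathbf s$. Then every label $j\ne0$ satisfies
\[
\Delta_{a,j}f(\mathbf x)-\E_i[\Delta_{a,i}f(\mathbf x)]\le\sigma_a(\mathbf s),\qquad
-\E_i[\Delta_{a,i}f(\mathbf x)]\le A\,\sigma_a(\mathbf s),\qquad
\Delta_{a,j}f(\mathbf s)\le Q\,\sigma_a(\mathbf s).
\]
\end{lemma}

With this certificate in place of Lemma~\ref{lem:certificate}, a single pass is enough.

\begin{theorem}\label{thm:k}
Every instance with a nonnegative $k$-submodular objective, $k\ge2$, satisfies $\nonadap\ge(\sqrt2-1)\,\adap$.
\end{theorem}

\begin{proof}
Let an optimal decision tree observe the types $a_1,\dots,a_n$ under $X$, where $n$ is random, and let $\mathbf o$ be its final labeling. Let $a'_1,\dots,a'_n$ be the types of the same elements under $X'$. Start from $\mathbf s_0=\mathbf0$, and obtain $\mathbf s_t$ from $\mathbf s_{t-1}$ by labeling $a'_t$ with the Top-2 rule. Since the probed sequence is independent of $X'$, we have $\E[f(\mathbf s_n)]\le\nonadap$.

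Let $\mathbf h_t$ agree with $\mathbf s_t$ on $a'_1,\dots,a'_t$, agree with $\mathbf o$ on $a_{t+1},\dots,a_n$, and vanish elsewhere. Then $\mathbf h_0=\mathbf o$ and $\mathbf h_n=\mathbf s_n$. Let $\mathbf x$ be $\mathbf h_{t-1}$ with $a_t$ unlabeled, so that $\mathbf s_{t-1}\preceq\mathbf x$. Condition on $X$, $\mathbf s_{t-1}$, and $a'_t$, and write $\sigma_a=\sigma_a(\mathbf s_{t-1})$. The expected loss of step $t$ is
\[
\E_i[f(\mathbf h_{t-1})-f(\mathbf h_t)]=\bigl(f(\mathbf h_{t-1})-f(\mathbf x)\bigr)-\E_i[\Delta_{a'_t,i}f(\mathbf x)] .
\]
If $a'_t=a_t$, this is at most $\sigma_{a_t}$. Indeed, the first bound of Lemma~\ref{lem:top2} applies when $\mathbf o$ labels $a_t$, and the second applies otherwise. If $a'_t\ne a_t$, diminishing returns and the last two bounds show that it is at most $Q\sigma_{a_t}+A\sigma_{a'_t}$.

These upper bounds depend only on $\mathbf s_{t-1}$, $a_t$, and $a'_t$. Now condition only on $\mathbf s_{t-1}$ and on the node at step $t$, which probes some element $e$. Then $a_t$ and $a'_t$ are independent copies of $X_e$. Since $A+Q=\sqrt2$, the expected loss is at most
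\[
\sum_{a\in U_e}\bigl(p_a^2+\sqrt2\,p_a(1-p_a)\bigr)\sigma_a\le\sqrt2\sum_{a\in U_e}p_a\sigma_a .
\]
The last sum is the expected gain $f(\mathbf s_t)-f(\mathbf s_{t-1})$. Summing over all nodes, weighted by their probabilities, gives
\[
\adap-\E[f(\mathbf s_n)]\le\sqrt2\,\bigl(\E[f(\mathbf s_n)]-f(\mathbf0)\bigr).
\]
The theorem follows because $f(\mathbf0)\ge0$.
\end{proof}

If $g$ is monotone and submodular, then $\mathbf x\mapsto g(\supp(\mathbf x))$ is $k$-submodular. Hence the lower bound $2$ of~\cite{BSZ19} applies to every $k\ge2$.

\section{A Matching Lower Bound}\label{sec:lower}

We return to ordinary submodular functions and show that Theorem~\ref{thm:upper} is tight. This holds even when the non-adaptive strategy chooses its subset with hindsight.

\begin{theorem}\label{thm:lower}
For every $\varepsilon>0$ there is a binary instance with a downward-closed constraint and a nonnegative submodular objective such that
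\[
\adap\ge1-\varepsilon\qquad\text{and}\qquad\nonadap\le\sqrt2-1+\varepsilon .
\]
\end{theorem}

Our gadgets use the mechanism behind the monotone lower bound of~\cite{BSZ19}: an adaptive strategy keeps trying to cover a target until it succeeds. We spread each element over many targets, so that a solution is described by a few fractions. We then couple the gadgets by a penalty, which makes the objective non-monotone.

\subsection{The construction}

The instance has two integer parameters, $L\ge3$ and $N$. We first let $N\to\infty$ with $L$ fixed, and then let $L\to\infty$. Put $R=B=L^2$.

\medskip
\noindent\textbf{Levels.}
There are $2RB$ levels, grouped into $B$ consecutive \emph{blocks}. A block consists of a \emph{dense gadget} followed by a \emph{sparse gadget}, each with $R$ consecutive levels. All levels of a gadget share the following parameters.
\begin{center}
\begin{tabular}{lccc}
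\toprule
Gadget & Probability $p$ & Rate $\gamma$ & Weight $\phi$\\
\midrule
Dense & $p_*$ & $1/L$ & $1/\sqrt2$\\
Sparse & $1/L$ & $1$ & $1-1/\sqrt2$\\
\bottomrule
\end{tabular}
\end{center}

\noindent\textbf{Elements and constraint.}
We build a rooted tree whose internal nodes lie on these levels. Each internal node $v$ owns a separate set $V_v$ of $N$ elements. If its level has probability $p$, each of these elements is active with probability $p+N^{-1/3}$, which is below $1$ for large $N$. The node has one child for each subset $M\subseteq V_v$ of size $\lceil pN\rceil$. We say that a path through this child \emph{declares} $M$. The children of the last level are leaves and own no elements. A set of elements is feasible if all its members are owned by nodes of one root-to-leaf path. This constraint is downward closed.

For a path that declares $M$ at $v$, and a set $S$ of elements, define the fractions
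\[
\pi:=\frac{\lceil pN\rceil}{N},\qquad s:=\frac{|S\cap M|}{N},\qquad t:=\frac{|S\cap(V_v\setminus M)|}{N}.
\]
Within a gadget, $s_r$ and $t_r$ denote these fractions at its $r$th level.

\medskip
\noindent\textbf{Coverage.}
A \emph{copy} $c$ of a gadget consists of a node on the gadget's first level and all its descendants on the gadget's levels. Consider the following experiment, which is used only to define the objective. Independently for each node $v\in c$, let $x_v$ be a uniform element of $V_v$ with probability $\gamma$, and let $x_v=\bot$ otherwise. Call $v\in c$ \emph{open} if, for each proper ancestor $u\in c$ of $v$, the element $x_u$ is outside the set declared at $u$ on the way to $v$. Define
\[
h_c(S):=\Pr[\,x_v\in S\text{ for some open }v\in c\,].
\]
For each outcome of the experiment, this event says that $S$ meets a fixed set. So $h_c$ is monotone and submodular, with values in $[0,1]$.

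\medskip
\noindent\textbf{Penalty.}
Put
\[
y:=p_*+(1-p_*)\theta=\sqrt2-1,\qquad \beta:=e^{-y/(L-1)},\qquad
\omega_j:=\frac{\sum_{r=j+1}^{R}\beta^{r-1}}{\sum_{r=1}^{R}(r-1)\beta^{r-1}}\quad(1\le j\le R).
\]
The weights $\omega_j$ are nonnegative and sum to $1$. Along a path, let
\[
\tau_b(S):=\sum_{j=1}^R\omega_j\,\frac{t_j}{1-p_*},
\]
where the $t_j$ are taken in the dense gadget of block $b$. Since $t_j\le1-p_*$, we have $\tau_b\in[0,1]$. Define
\begin{equation}\label{eq:penalty}
d_1:=0,\qquad d_{b+1}:=d_b+\frac{\tau_b-d_b}{L}.
\end{equation}
Each $d_b$ is a linear function of the indicator vector of $S$, with nonnegative coefficients and values in $[0,1]$. It is determined by the part of the path before block $b$. So for a copy $c$ in block $b$, the function $d_c:=d_b$ is well defined and involves only elements owned by proper ancestors of $c$. The objective is
\[
f(S):=\frac1B\sum_c\phi_c\,h_c(S)\bigl(1-d_c(S)\bigr),
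\]
where the sum is over all copies of all gadgets, and $\phi_c$ is the weight of the gadget.

\begin{lemma}\label{lem:valid}
The function $f$ is nonnegative and submodular. If $S$ lies on a root-to-leaf path, then
\begin{equation}\label{eq:path-value}
f(S)=\frac1B\sum_{b=1}^B(1-d_b)\Bigl(\tfrac1{\sqrt2}\,h_b^{\mathrm{dense}}+\bigl(1-\tfrac1{\sqrt2}\bigr)h_b^{\mathrm{sparse}}\Bigr)\le1,
\end{equation}
where the coverage value $h$ of each gadget on the path is given by
\begin{equation}\label{eq:coverage}
1-h=\sum_{r=1}^R\gamma(\pi-s_r)\prod_{j<r}\bigl(1-\gamma(\pi+t_j)\bigr)+\prod_{j=1}^R\bigl(1-\gamma(\pi+t_j)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Nonnegativity is clear. The functions $h_c$ and $d_c$ involve disjoint sets of elements. Consider the second difference of $h_c(1-d_c)$ with respect to two elements.
\begin{itemize}
\item If both belong to $c$, it is $1-d_c\ge0$ times a second difference of $h_c$.
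\item If exactly one belongs to $c$, it is minus the product of a marginal of $h_c$ and a coefficient of $d_c$.
\item If neither belongs to $c$, it is zero.
\end{itemize}
In each case it is nonpositive, so $f$ is submodular.

Let $S$ lie on a path. A copy that misses the path owns no element of $S$ and contributes zero. This gives~\eqref{eq:path-value}. In a copy that meets the path, only the nodes on the path matter. Reveal their variables $x_v$ in order, and suppose that the $r$th node is open and no earlier node has hit $S$. With probability $\gamma(s_r+t_r)$, the element $x_v$ is in $S$. With probability $\gamma(\pi-s_r)$, it is declared but not in $S$; then no later node of the copy on the path is open, and $S$ is never hit. With the remaining probability $1-\gamma(\pi+t_r)$, the process moves on. Summing over the ways in which $S$ is never hit gives~\eqref{eq:coverage}.
\end{proof}

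\subsection{The limiting program}

For fixed $L$, the right-hand side of~\eqref{eq:path-value} is a polynomial in the fractions $(\pi,s,t)$ of the $2RB$ levels. This polynomial is the same for all paths and all $N$. Call a choice of real values for these variables \emph{admissible} if, at every level,
\[
\pi=p,\qquad0\le s\le p^2,\qquad0\le t\le p(1-p).
\]
Up to vanishing errors, these are the fractions that a non-adaptive strategy can obtain. In the next two lemmas, $h$, $\tau_b$, $d_b$, and $f$ denote the corresponding polynomials.

\begin{lemma}\label{lem:gadgets}
There are numbers $\varepsilon_L\ge0$, depending only on $L$ and tending to $0$, such that every admissible choice satisfies
\[
h_b^{\mathrm{dense}}\le\frac12+\frac{2+\sqrt2}{4}(\tau_b-\theta)+\varepsilon_L,\qquad
h_b^{\mathrm{sparse}}\le\frac12+\varepsilon_L\qquad(1\le b\le B).
\]
\end{lemma}

\begin{proof}
Drop the last product in~\eqref{eq:coverage}, which is nonnegative, and use $s_r\le p^2$. This gives
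\begin{equation}\label{eq:uncovered}
1-h\ge\gamma p(1-p)\sum_{r=1}^R\prod_{j<r}\bigl(1-\gamma(p+t_j)\bigr).
\end{equation}

In the sparse gadget, $\gamma=1$ and $t_j\le p=1/L$. Hence
\[
1-h\ge p(1-p)\sum_{r=1}^R(1-2p)^{r-1}=\frac{1-1/L}{2}\Bigl(1-(1-2/L)^{L^2}\Bigr),
\]
and the right-hand side tends to $1/2$.

In the dense gadget, $p=p_*$ and $\gamma=1/L$. For $0\le x\le\gamma$ we have $1-x\ge e^{-x/(1-\gamma)}$. Also $p+t_j=y+(t_j-(1-p)\theta)$. Using $e^{-z}\ge1-z$,
\[
\prod_{j<r}\bigl(1-\gamma(p+t_j)\bigr)
\ge\exp\Bigl(-\frac{1}{L-1}\sum_{j<r}(p+t_j)\Bigr)
\ge\beta^{r-1}\Bigl(1-\frac1{L-1}\sum_{j<r}\bigl(t_j-(1-p)\theta\bigr)\Bigr).
\]
Insert this into~\eqref{eq:uncovered} and exchange the two sums. By the definitions of $\omega_j$ and $\tau_b$,
\[
1-h\ge p(1-p)\,\mu_0-p(1-p)^2\,\mu_1\,(\tau_b-\theta),
\]
where
\[
\mu_0:=\frac1L\sum_{r=1}^R\beta^{r-1},\qquad
\mu_1:=\frac1{L(L-1)}\sum_{r=1}^R(r-1)\beta^{r-1}.
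\]
As $L\to\infty$, we have $L(1-\beta)\to y$, and $\beta^R$ decays exponentially in $L$. Hence $\mu_0\to1/y$ and $\mu_1\to1/y^2$. Finally,
\[
\frac{p_*(1-p_*)}{y}=\frac12,\qquad\frac{p_*(1-p_*)^2}{y^2}=\frac{2+\sqrt2}{4}.
\]
The error is uniform over admissible choices because $|\tau_b-\theta|\le1$.
\end{proof}

\begin{lemma}\label{lem:chain}
Every admissible choice satisfies $f\le\sqrt2-1+\varepsilon_L+1/L$.
\end{lemma}

\begin{proof}
The weight of the dense gadget was chosen so that
\[
\frac1{\sqrt2}\cdot\frac{2+\sqrt2}{4}=\frac{\sqrt2+1}{4}=\frac1{2(1-\theta)} .
\]
By Lemma~\ref{lem:gadgets}, the weighted coverage of block $b$ is therefore at most
\[
\frac12+\frac{\tau_b-\theta}{2(1-\theta)}+\varepsilon_L=\frac{1-2\theta+\tau_b}{2(1-\theta)}+\varepsilon_L .
\]
Since $0\le d_b\le1$, it follows that
\begin{equation}\label{eq:chain}
f\le\varepsilon_L+\frac1{2(1-\theta)B}\sum_{b=1}^B(1-d_b)(1-2\theta+\tau_b).
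\end{equation}
Split each summand as
\[
(1-d_b)(1-2\theta+d_b)+(1-d_b)(\tau_b-d_b).
\]
The first term equals $(1-\theta)^2-(d_b-\theta)^2$, so it is at most $(1-\theta)^2$. For the second term, \eqref{eq:penalty} gives
\[
(1-d_b)(\tau_b-d_b)=\frac L2\Bigl((1-d_b)^2-(1-d_{b+1})^2\Bigr)+\frac{(\tau_b-d_b)^2}{2L}.
\]
Summing over $b$, the second terms contribute at most $L/2+B/(2L)=L$. Substituting into~\eqref{eq:chain},
\[
f\le\varepsilon_L+\frac{1-\theta}{2}+\frac1{2(1-\theta)L}\le\sqrt2-1+\varepsilon_L+\frac1L .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Fix $L$. All $o(1)$ terms below refer to $N\to\infty$.

\emph{Adaptive value.} Start at the root. At a node $v$, probe all of $V_v$. If at least $\lceil pN\rceil$ elements are active, declare a set of exactly that many active elements and move to the corresponding child. Otherwise stop. The number of active elements at a node has mean $pN+N^{2/3}$ and variance at most $N$. By Chebyshev's inequality and a union bound over the $2RB$ levels, the strategy reaches a leaf with probability $1-o(1)$.

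In that case, keep the union of the declared sets. Then $s=\pi$ and $t=0$ at every level, so every $d_b$ is zero. By~\eqref{eq:coverage}, every gadget has
\[
1-h=(1-\gamma\pi)^R\le e^{-\gamma pR}\le e^{-p_*L}.
\]
Therefore $\adap\ge1-e^{-p_*L}-o(1)$.

\emph{Non-adaptive value.} Every feasible set lies on one root-to-leaf path. Since $f^{\max}$ is monotone, we may assume that the strategy probes all elements of a fixed path. The sets declared by this path are then fixed as well. By Chebyshev's inequality, the following holds at all levels with probability $1-o(1)$: at most $(p^2+o(1))N$ declared elements and at most $(p(1-p)+o(1))N$ undeclared elements are active. These estimates are the same for every path.

On this event, the fractions $(\pi,s,t)$ of \emph{every} set $S$ of active probed elements lie within $o(1)$ of an admissible choice. The polynomial in~\eqref{eq:path-value} does not depend on $N$ and is uniformly continuous on the unit cube. Lemma~\ref{lem:chain} therefore gives
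\[
f(S)\le\sqrt2-1+\varepsilon_L+\frac1L+o(1)
\]
for all such $S$ at once. Outside this event, $f(S)\le1$ by Lemma~\ref{lem:valid}. Hence $\nonadap\le\sqrt2-1+\varepsilon_L+1/L+o(1)$.

Choosing $L$ large and then $N$ large proves the theorem.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove Theorem~\ref{thm:main}.

\section{Conclusions and future directions}\label{sec:conclusion}

We determined the adaptivity gap of stochastic probing with nonnegative submodular objectives. It equals $1+\sqrt2$ in both the binary and the multi-value model, and for both prefix-closed and downward-closed constraints. The worst-case ratio is the same whether the non-adaptive strategy chooses its subset with hindsight or in advance.

Three questions remain. First, for $k$-submodular objectives with $k\ge2$, we only know that the gap lies in $[2,1+\sqrt2]$. Using the Top-2 rule together with a sampling cap may lower the upper bound. Second, our lower bound uses an asymmetric objective, and the gap for symmetric submodular functions may be smaller. Third, the constraint in that instance is a large, specially designed tree. It would be useful to know the exact non-monotone gap under structured constraints, such as matroids or bounds on the length of a probing tour.

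\end{document}
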